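\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sts}{\texttt{STS}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A faster EPTAS for parallel identical machine scheduling\\ with time restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization on identical machines when no machine may work on more than $B$ jobs during any time interval of unit length. We give an EPTAS whose running time is $2^{O((1/\eps)(\log\log(1/\eps))^2)}$ plus a polynomial in the input length. The only earlier scheme is doubly exponential in $1/\eps$. Our bound also improves the best known dependence on $\eps$ for the classical problem without time restrictions, which was $2^{O((1/\eps)\log(1/\eps))}$. Finally, we show that the problem is strongly NP-hard already on one machine.
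\end{abstract}

\section{Introduction}
This paper deals with non-preemptive scheduling on identical machines under the restriction that a machine works on at most $B$ jobs in any time interval of unit length. As in \cite{JL}, the problem is denoted by \sts. The input consists of $n$ jobs with rational sizes $p_j\ge0$, a number $m$ of machines, and an integer $B\ge2$. A schedule assigns a sequence of jobs to every machine. The $i$th job of a sequence gets a starting time $S_i\ge0$, and its completion time $C_i$ is $S_i$ plus its size. The schedule is feasible if on every machine
\begin{equation}\label{feas}
S_{i+1}\ge C_i\qquad\text{and}\qquad S_{i+B}\ge C_i+1 .
\end{equation}
The second condition says that no interval $[\alpha,\alpha+1)$ meets more than $B$ jobs. We impose it also on jobs of size zero. The goal is to minimize the makespan, that is, the largest completion time.

A polynomial time approximation scheme (PTAS) computes, for every fixed $\eps>0$, a solution of cost at most $1+\eps$ times the optimum in polynomial time. It is an efficient scheme (EPTAS) if its running time is $f(1/\eps)\,|I|^{O(1)}$ for a computable $f$, where $|I|$ is the input length. It is a fully polynomial scheme (FPTAS) if $f$ is a polynomial.

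Braun, Chung and Graham \cite{BCG} introduced the problem on one machine and proved it NP-hard when $B$ is part of the input. Zhang, Chen, Chen and Chen \cite{ZCCC} proved NP-hardness for $B=2$ and gave a PTAS for one machine and constant $B$. They asked whether the single machine problem is strongly NP-hard, either for constant $B\ge3$ or for $B$ in the input. The work closest to ours is the EPTAS of Jaykrishnan and Levin \cite{JL} for arbitrary $m$ and $B$. It solves a mixed-integer program whose number of integer variables is exponential in $1/\eps$, so the resulting time bound is doubly exponential. We know of no faster scheme for \sts.

The case $B=n$ is the classical problem $P||C_{\max}$, for which a PTAS was given in \cite{HS} and an EPTAS in \cite{AAWY}. With $L=\log_2(1/\eps)$, the dependence on $\eps$ was reduced to $2^{O(L^4/\eps)}$ in \cite{JKV}, to $2^{O(L^2/\eps)}$ in \cite{JR}, to $2^{O(L\log L/\eps)}$ in \cite{BDJR}, and very recently to $2^{O(L/\eps)}$ by Jansen \cite{Jansen}. The last three schemes have an additive term that is linear in $n$. Instances of \sts\ whose makespan is below $1$ form the problem of scheduling with at most $B$ jobs per machine, which has an EPTAS even with machine dependent bounds \cite{CJLZ}.

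We show that \sts\ has a deterministic EPTAS with running time
\[
2^{O((\log L)^2/\eps)}+|I|^{O(1)}
\]
(Corollary \ref{main}). Thus the dependence on $\eps$ is smaller than the best one known even for $P||C_{\max}$, although our additive term is polynomial rather than linear. By the reduction of Chen, Jansen and Zhang \cite{CJZ}, an exponent $O((1/\eps)^{1-\delta})$ with a fixed $\delta>0$ would allow us to solve 3-SAT on formulas of size $S$ in time $2^{O(S^{1-\gamma})}$ for some $\gamma>0$; see \cite{Jansen}. None of our proofs uses this. We also show that \sts\ is strongly NP-hard for $m=1$, which answers the question of \cite{ZCCC} for $B$ in the input.

\paragraph{Outline of the scheme and the methods.}
In Section \ref{sec:round} we apply dual approximation \cite{HS}, round the sizes to the grid of \cite{BDJR}, and replace the schedule of a machine by a configuration whose number of cells is independent of $B$. In Section \ref{sec:ip} we represent configurations as walks in a small graph and state an integer program. Most job sizes are collected into wide classes. The program counts the jobs of such a class exactly, and controls their sizes by comparing two convex functions at a few points. This rests on the classical fact that the error of a chord is of second order (see, e.g., \cite{Rote}).

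Section \ref{sec:solve} solves the program approximately, one binary digit of the solution at a time. For each digit, only the inequalities whose right hand side has a matching order of magnitude have to be remembered. Here we use the support argument of Eisenbrand and Shmonin \cite{ES} and trimming of the state space \cite{Woe}. The recursion is related to the halving method of Jansen and Rohwedder \cite{JR}. A dynamic program that remembers only some of the constraints, selected by job size, appears in \cite{Jansen}.

Section \ref{sec:sched} turns the solution into a schedule. The use of slots for classes of jobs, and the exchange procedure that fills them, are due to Buchem, Rohwedder, Vredeveld and Wiese \cite{BRVW}. Section \ref{sec:hard} contains the hardness result.

\section{Rounding, guessing, and the structure of near optimal solutions}\label{sec:round}

\paragraph{Preliminaries.}
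We may assume that $B\le n$, $m\le n$, and that the largest size $p_{\max}$ is positive. We aim at a ratio of $1+O(\eps)$, and assume that $1/\eps$ is a power of $4$ that exceeds a suitable absolute constant. Let
\[
\kappa=L^3,\qquad \lambda=\kappa^{-4},\qquad q=\eps^{-11},\qquad \eta=\eps^{13}.
\]
In particular $\eps\kappa^2\le1/2$ and $\eps\le\lambda$. A quantity is \emph{moderate} if it is at most $(1/\eps)^{O(1)}$. All hidden constants are absolute, and $x^+=\max\{x,0\}$.

For a sequence $a$ of sizes, let $\len_B(a)$ be the least makespan of one machine that processes jobs of these sizes in this order. For a set $X$ of indices, let $a(X)=\sum_{i\in X}a_i$, and let $j_B(X)$ be the number of pairs of consecutive elements of $X$ that differ by at least $B$.

\begin{lemma}\label{len}
We have $\len_B(a)=\max_X\,(a(X)+j_B(X))$. The maximum is attained by a set $X$ that contains every $i$ with $a_i\ge1$ and is a union of $j_B(X)+1$ intervals.
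\end{lemma}
\begin{proof}
By \eqref{feas}, every $X$ gives a lower bound. If all jobs start as early as possible, then each job $i>1$ starts at $C_{i-1}$ or at $C_{i-B}+1$. Tracing these equalities back from the last job gives a set that attains the makespan. Inserting an index lowers $j_B(X)$ by at most $1$, so we may insert every $i$ with $a_i\ge1$. We may then fill every gap between consecutive elements that differ by less than $B$.
\end{proof}

Hence raising the entries by a total of $\Delta$ raises $\len_B$ by at most $\Delta$, and multiplying them by $c\ge1$ multiplies $\len_B$ by at most $c$. If $\len_B(a)\le T$, then $a$ has sum at most $T$ and at most $\lfloor T+1\rfloor B$ entries. Note also that deleting or shortening jobs keeps a schedule feasible.

\paragraph{Guessing step.}
A \emph{test} for a value $T$ either returns a schedule of makespan at most $(1+O(\eps))T$ or fails. It must not fail if a schedule of makespan at most $T$ exists. If the optimum is below $1$, then no idle time is needed and the optimum lies in $[p_{\max},np_{\max}]$. Otherwise it lies in $[M,2nM]$, where $M=\max\{1,p_{\max}\}$. So $O((\log n)/\eps)$ tests give the scheme.

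\begin{lemma}\label{range}
Every test reduces to polynomially many tests with $1/2\le T\le\eps^{-3}$.
\end{lemma}
\begin{proof}
If $T<1$, divide all sizes by $2T$ and test the value $1/2$. In both instances a schedule of makespan below $1$ has at most $B$ jobs per machine, and any such assignment is feasible without idle time.

Let $T>\eps^{-3}$ and $T_0=\eps^{-2}$, and call a job \emph{huge} if its size exceeds $1/\eps$. Find the least $m'\le n$ for which the test for $T_0+1/\eps$ succeeds on $m'$ machines with the jobs that are not huge. Each of these $m'$ schedules, followed by one unit of idle time, fits in a \emph{block} of length $T_1=(1+O(\eps))T_0$. Each huge job, followed by one unit of idle time, is a block as well. Any concatenation of blocks is feasible.

Suppose that a schedule of makespan $T$ exists, and consider a machine whose huge jobs have total size $W$. By Lemma \ref{len}, shortening them to size $1$ brings the makespan of this machine down to at most $T-(1-\eps)W$. Delete them, and split the other jobs according to the period $[iT_0,(i+1)T_0)$ in which they start. This gives at most $(T-(1-\eps)W)/T_0+1$ pieces, each of makespan at most $T_0+1/\eps$. The total number of pieces is at least $m'$. So the blocks can be distributed with load at most
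\[
(T_1/T_0)\,(T-(1-\eps)W+T_0)+(1+\eps)W=(1+O(\eps))T
\]
on such a machine. Distributing blocks is an instance of $P||C_{\max}$, which we scale to $T=1/2$ and test with $B$ at least the number of blocks.
\end{proof}

\paragraph{The rounding step.}
The \emph{grid} consists of the numbers $2^i(1+a\eps)$ with integers $i$ and $0\le a<1/\eps$. The ratio of consecutive grid points lies in $[1+\eps/2,1+\eps]$, and grid points above $\eps^2$ are multiples of $\eta$. Round each $p_j$ up to the least grid point that is at least $\max\{p_j,\eps/B\}$. A makespan of $T$ grows to at most $(1+\eps)(T+\eps(T+1))\le(1+5\eps)T$. From now on $p_j$ is the rounded size and $T$ is this larger value, so $1/2\le T\le2\eps^{-3}$. The test fails if some size exceeds $T$ or the total size exceeds $mT$.

\paragraph{Classification of jobs.}
A grid point $p\le T$, and a job of that size, is \emph{tiny} if $p\le\eps^2$, \emph{small} if $\eps^2<p<\lambda$, \emph{medium} if $\lambda\le p<\min\{1,2\lambda T\}$, \emph{long} if $1\le p<2\lambda T$, and \emph{large} if $p\ge2\lambda T$. There are $O((\log L)/\eps)$ medium or large sizes, and $O(L/\eps)$ small or long sizes. We partition the sizes, and with them the jobs, into \emph{classes}.
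\begin{itemize}
\item Every large size is a class.
\item Let $w=\min\{1,\eps T\}$. The medium sizes in an interval $[iw,(i+1)w)$, with $i$ an integer, form a class. There are at most $2/w$ such classes.
\item The small sizes are cut into classes of $\kappa^2$ consecutive grid points (the last class may be shorter), and so are the long sizes. Two sizes of such a class have ratio at most $1+2\eps\kappa^2$. So they differ by at most $2\eps/\kappa^2$ if they are small, and by at most $\eps T$ if they are long.
\item All tiny sizes form one class.
\end{itemize}
The tiny, small and long classes are called \emph{flexible}. There are $O(L/(\eps\kappa^2))$ of them.

\paragraph{Definition of configurations.}
A \emph{frame} is given by integers $1\le k\le T+1$ and $1\le r\le B$, and describes a machine with $(k-1)B+r$ jobs. For $1\le x\le B$, the positions congruent to $x$ modulo $B$ form \emph{lane} $x$. Lanes $1,\dots,r$ form the first \emph{zone}, and the other lanes form the second. A zone of $z$ lanes is represented by $\min\{z,q\}$ \emph{columns}. Their \emph{widths} are integers that sum to $z$ and are as equal as possible, with the wider columns first. Let $Q$ be the total number of columns, so $2\le Q\le2q$. The frame has $k$ rows with one \emph{cell} in every column, except that row $k$ has no cells in the second zone. There are at most $6qT$ cells, and $6qT\eta=6\eps^2T$.

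A \emph{configuration} is a frame together with a content for every cell. A cell has as many positions as the width of its column. At most one of them is a \emph{slot}, which has a size $\nu$ that is a non-tiny grid point. The other $g$ positions, if $g>0$, form a \emph{box} $(g,v)$, whose volume $v\in[0,g\eps^2]$ is a multiple of $\eta$. The size of the cell is $\nu+v$, where a missing term is zero. The \emph{length} of the configuration is $\len_Q$ of the sequence of cell sizes, read row by row. We also allow the empty configuration.

\begin{lemma}\label{struct}
Suppose that a nonempty set of jobs can be scheduled on one machine with makespan at most $T$. Then it can be distributed over the positions of a frame, one job per position and at most one non-tiny job per cell, so that the following holds. If each non-tiny job becomes a slot of its size, and the tiny jobs of each cell become a box whose volume is their total size rounded up to a multiple of $\eta$, then the configuration has length at most $(1+\eps)T$.
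\end{lemma}
\begin{proof}
Take the frame determined by the number of jobs. The \emph{weight} of a lane is the total size of its jobs. We assign whole lanes to columns, and every job stays in its row. In a zone with $z\le q$, each lane is a column.

In a zone with $z>q$, call the $f=\lfloor z\eps^2/T\rfloor$ lightest lanes \emph{fillers}. Their total weight is at most $\eps^2$. All other lanes, in either zone, are \emph{regular}. Build the columns from left to right. A column takes the next regular lane, and then takes further regular lanes in order as long as its width is not exceeded and its weight stays at most $\eps^2$.

Call a column \emph{deficient} if it stops below its width while regular lanes remain. Together with the next regular lane it has weight above $\eps^2$. Every lane is counted at most twice in this way, so at most $2T/\eps^2$ columns are deficient. They lack at most $(2T/\eps^2)(2z/q)\le f$ lanes in total, since $z>q\ge8T^2/\eps^4$. If a regular lane remained after $q$ columns, the columns would hold at least $z-f$ regular lanes, which is all of them. So every regular lane is placed, and the fillers fill the vacancies exactly. Lanes of weight at most $\eps^2$ contain only tiny jobs, so a cell has at most one non-tiny job.

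To bound the length, first ignore the fillers and the rounding. Let $S(t,x)$ and $C(t,x)$ be the starting and completion times of the $t$th job of lane $x$ in the given schedule. If column $a$ has a regular lane, let $x$ be its first one, and start the cell in row $t$ at time $S(t,x)+(t-1)\eps^2$. Otherwise let $x$ be the last lane of the zone, and start the cell at time $C(t,x)+(t-1)\eps^2$. The cells then follow each other without overlap. Each column has a single regular lane or regular weight at most $\eps^2$, so the cell ends by time $C(t,x)+t\eps^2$. The cell below it starts no earlier than $S(t+1,x)+t\eps^2\ge C(t,x)+1+t\eps^2$. So this schedule of the cells is feasible for the parameter $Q$, and it has makespan at most $T+\eps^2T$. The fillers add at most $2\eps^2$, and the rounding adds at most $6\eps^2T$.
\end{proof}

\section{The integer program}\label{sec:ip}

\paragraph{The graph of configurations.}
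There are too many configurations to list, so we represent them by walks. In a directed graph with a distinguished root, a \emph{tour} is a closed walk that visits the root only at its two ends.

\begin{lemma}\label{graph}
We can construct a rooted directed graph with $B\cdot2^{O(L/\sqrt\eps)}$ nodes and arcs, whose arcs are labeled by sets of filled cells, with the following properties. Every tour has a moderate number of arcs, and its labels form a configuration of length at most $(1+2\eps)T$. Every configuration of length at most $(1+\eps)T$ arises from a tour.
\end{lemma}
\begin{proof}
Let $h=1/\sqrt\eps$ and $T'=(1+2\eps)T$. An \emph{interface} is a non-decreasing function $\phi$ from $\{1,\dots,Q\}$ to the multiples of $\sqrt\eps$ in $[0,T']$, with $\phi(Q)\le\phi(1)+1$. It is determined by $\phi(1)$ and the places of at most $h$ steps of height $\sqrt\eps$. So there are $2^{O(Lh)}$ interfaces.

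Let $u_{t,a}$ be the size of the cell in row $t$ and column $a$. A \emph{timing} consists of multiples $C_{t,a}\in[0,T']$ of $\eta$, where $C_{t,0}$ stands for the start of row $t$, and of an interface $\phi_t$ for every multiple $t<k$ of $h$. For the other $t<k$ put $\phi_t(a)=C_{t,a}$. We require, for all cells that exist,
\[
C_{t,a}\ge C_{t,a-1}+u_{t,a},\quad \phi_t(a)\ge C_{t,a},\quad C_{t+1,0}\ge\phi_t(Q),\quad C_{t+1,a}\ge\phi_t(a)+1+u_{t+1,a}.
\]
A configuration with a timing has length at most $T'$.

Conversely, take the earliest schedule of a configuration of length at most $(1+\eps)T$. For $t=h,2h,\dots$ in turn, let $\phi_t(a)$ be $\max\{C_{t,a},C_{t,Q}-1\}$ rounded up to a multiple of $\sqrt\eps$, and delay all later rows by $\sqrt\eps$. Before this delay, cell $(t+1,a)$ started no earlier than $\max\{C_{t,a}+1,C_{t,Q}\}$, so the conditions hold after it. The total delay is at most $\sqrt\eps\,(k-1)/h\le\eps T$. Hence we obtain a timing.

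Cut the rows into \emph{strips} of $h$ rows. A tour chooses a configuration and a timing, strip by strip, and column by column within a strip. A node other than the root records $k$, $r$, a strip, an index $0\le a\le Q$, the interfaces above and below the strip, and the values $C_{t,0}$ and $C_{t,a}$ for the rows of the strip. Arcs from the root enter index $0$ of the first strip. An arc from index $a$ to $a+1$ chooses the contents and completion times of the cells of the strip in column $a+1$, subject to the conditions on them. An arc leaving index $Q$ enters the next strip, keeping the common interface, or returns to the root after the last strip. It checks the conditions $C_{t+1,0}\ge\phi_t(Q)$ for the rows $t$ of the strip that it leaves. One loop at the root stands for the empty configuration. Apart from $r$, a node or an arc is described by $O(h)$ choices from sets of moderate size.
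\end{proof}

\paragraph{Test points.}
Let $\theta^*$ be the least grid point that is at least $\min\{\eps^2,16T/B\}$. The \emph{range} of a small or long class is the set of its sizes. The range of the tiny class is the set of grid points in $[\eps/B,\theta^*]$. For a flexible class $K$ define, with sums over its jobs,
\[
G_K(\theta)=\sum_j(\theta-p_j)^+,\qquad U_K(\theta)=\sum_{j:\,p_j<\theta}p_j,\qquad \bar U_K(\theta)=\sum_{j:\,p_j\le\theta}p_j .
\]
The ends of a range have ratio at most $\eps^{-5}$, and sizes are grid points. So for $\theta$ in the range,
\begin{equation}\label{GU}
(\eps/2)\,U_K(\theta)\le G_K(\theta)\le\eps^{-5}U_K(\theta).
\end{equation}
Let $\ind(x)=\lfloor\log_{1+1/\kappa}x\rfloor$ and $\ind(0)=-\infty$. A point $\theta$ of the range is \emph{marked} if $\ind U_K(\theta)\ne\ind\bar U_K(\theta)$. The \emph{test points} of $K$ are the marked points, the two ends of the range, and every $\kappa$th point of the range. Consecutive test points $\alpha<\beta$ satisfy
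\begin{equation}\label{consec}
\beta\le(1+2\eps\kappa)\alpha,\qquad U_K(\beta)\le(1+1/\kappa)\,\bar U_K(\alpha).
\end{equation}

If $\theta^*<\eps^2$, we also define \emph{upper test points}. Let $E(\theta)=\sum_j(p_j-\theta)^+$, summed over the tiny jobs. The first upper test point is $\theta^*$. The one after $\theta$ is the least grid point $\theta'\le\eps^2$ with $E(\theta')<E(\theta)-\eps mT$, if there is one. As $E(\theta^*)\le mT$, there are at most $1/\eps+1$ of them.

\paragraph{Decision variables.}
There is a non-negative integer variable for every tour. Thus a solution is a multiset of tours, which we call a \emph{plan}. Let $n_0$ be the number of tiny jobs and $V$ their total size. We guess a multiple $V^*\in[V,2mT]$ of $\eta$ by trying all values.

\paragraph{The constraints.}
All sums below run over the whole plan. The \emph{equations} are as follows.
\begin{itemize}
\item[(E1)] The number of tours is $m$.
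\item[(E2)] Every non-tiny class has as many slots as jobs.
\item[(E3)] The boxes satisfy $\sum v/\eta=V^*/\eta$.
\end{itemize}
The \emph{count constraint} is $N\ge n_0$, where $N=\sum g$ is the number of positions in boxes. The remaining constraints are the \emph{soft rows}. Each of them comes with a \emph{tolerance} $\sigma\in[\eps^6,1]$.
\begin{itemize}
\item[(S1)] For every medium size $\theta$, the class of $\theta$ has at most as many slots of size at most $\theta$ as jobs of size at most $\theta$. The tolerance is $\lambda\eps/w$.
\item[(S2)] For every flexible class $K$ and test point $\theta$ of $K$,
\[
\sum\lfloor(\theta g-v)^+/\eta\rfloor\le G_K(\theta)/\eta .
\]
If $K$ is tiny, the sum is over the boxes. Otherwise it is over the slots of $K$, with $g=1$ and $v=\nu$, and the floor has no effect. The tolerance is $\eps^6$.
\item[(S3)] For every upper test point $\theta$, the boxes satisfy
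\[
\sum\lfloor(v-\theta g)^+/\eta\rfloor\le(E(\theta)+\eps mT)/\eta .
\]
The tolerance is $\eps$.
\end{itemize}
There are $O(L/\eps)$ equations and soft rows. Every arc contributes a moderate non-negative integer to each of them. For (S2) this uses $\theta^*B\le32T$, and in (E1) the contribution comes from the arcs that leave the root.

\begin{theorem}\label{complete}
If there is a schedule of makespan at most $T$, then the program is feasible for some $V^*$.
\end{theorem}
\begin{proof}
Apply Lemmas \ref{struct} and \ref{graph} to every machine, and let $V^*$ be the total volume of the boxes. The equations, the count constraint and (S1) hold with equality, and so does (S2) for small and long classes. If a box $(g,v)$ arises from a set $J$ of jobs of total size $p(J)$, then $p(J)\le v<p(J)+\eta$. Therefore
\[
(\theta g-v)^+\le\sum_{j\in J}(\theta-p_j)^+,\qquad (v-\theta g)^+\le\eta+\sum_{j\in J}(p_j-\theta)^+ .
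\]
Summing over the at most $6qTm$ boxes gives (S2) and (S3).
\end{proof}

\section{Solving the integer program approximately}\label{sec:solve}
A plan is \emph{admissible} if it satisfies the equations and the count constraint, and satisfies every soft row after its right hand side is multiplied by one plus its tolerance.

\begin{theorem}\label{solve}
If the program is feasible, then an admissible plan can be found in time $2^{O((\log L)^2/\eps)}\,n^{O(1)}$.
\end{theorem}
\begin{proof}
For a walk or plan $Y$, let $e(Y)$ be the vector of its contributions to the equations, $f_\rho(Y)$ its contribution to the soft row $\rho$, and $N(Y)$ its number of positions in boxes. Let $e^*$ be the right hand side of the equations. Let $b_\rho$ and $\sigma_\rho$ be the right hand side and tolerance of $\rho$.

\paragraph{A sparse solution.}
We use the argument of \cite{ES}. Let $Z^*$ be a feasible plan with the least number $s_0$ of distinct tours. Suppose that two different sets of these tours have the same $e$ and $f$. Removing their intersection leaves disjoint sets $Y_1,Y_2$, both nonempty by (E1), say with $N(Y_1)\le N(Y_2)$. We can lower the multiplicities in $Y_1$ and raise those in $Y_2$ by a common amount until a tour disappears, which is a contradiction. Hence $2^{s_0}\le(s_0\,\eps^{-O(1)})^{O(L/\eps)}$, and so $s_0\le s$ for a known bound $s=O(L^2/\eps)$. Writing the multiplicities in binary gives
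\[
Z^*=\sum_{\ell=0}^{\lfloor\log_2m\rfloor}2^\ell\,Y^*_\ell ,
\]
where every $Y_\ell^*$ consists of at most $s$ tours. We call $\ell$ the \emph{level}.

Add a loop at the root that contributes nothing and is not counted as a tour. Then each $Y^*_\ell$ is a closed walk from the root with exactly $2^d$ arcs, for a suitable $d=O(L)$. Let $P_0$ be a moderate bound on the contribution of any walk with $2^d$ arcs to any soft row.

Let $\mathcal A$ be the set of non-negative integer vectors, indexed by the equations, in which the entries of the large classes sum to at most $s/\lambda$, the entries of the medium classes sum to at most $2sT/\lambda$, and every other entry is at most $2sT/\eta$. The cells of a tour have total size at most $2T$. So $e(Y)\in\mathcal A$ for every subwalk $Y$ of some $Y_\ell^*$.

\paragraph{Active rows and codes.}
Let $P=8P_0/\eps^6$. At level $\ell$, a soft row $\rho$ is \emph{closed} if $b_\rho<2^\ell$, \emph{active} if $2^\ell\le b_\rho\le2^\ell P$, and \emph{dormant} if $b_\rho>2^\ell P$. Choose $\Lambda=O(L)$ with $\Lambda\ge\max\{d,1+\log_2P\}$, so that a row is active on at most $\Lambda$ levels. Put $\tau_\rho=\sigma_\rho/(8\Lambda)$. In row $\rho$, the \emph{code} of $0$ is $0$, and the code of a number $x\ge1$ is $1+\lfloor\log_{1+\tau_\rho}x\rfloor$. Numbers with the same code are within a factor $1+\tau_\rho$ of each other.

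\paragraph{Computing one level.}
Fix $\ell$. Let $\mathcal W_0$ be the set of arcs that contribute nothing to closed rows. All arcs of $Y^*_\ell$ belong to it, since $2^\ell f_\rho(Y_\ell^*)\le b_\rho$. To obtain $\mathcal W_{i+1}$, form all concatenations $Y$ of two walks of $\mathcal W_i$ with $e(Y)\in\mathcal A$. The \emph{key} of $Y$ consists of its two end nodes, $e(Y)$, and the codes of $f_\rho(Y)$ in the active rows. For every key keep one walk with the largest $N$. Let $\mathcal Y_\ell$ be the set of closed walks from the root in $\mathcal W_d$.

Cut $Y^*_\ell$ into pieces of $2^i$ arcs. By induction on $i$, each piece is matched by a walk of $\mathcal W_i$ with the same end nodes, the same $e$, no smaller $N$, and $f_\rho$ larger by a factor of at most $(1+\tau_\rho)^i$ in each active row. Hence some $Y_\ell\in\mathcal Y_\ell$ has $e(Y_\ell)=e(Y^*_\ell)$, $N(Y_\ell)\ge N(Y^*_\ell)$, and
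\begin{equation}\label{level}
f_\rho(Y_\ell)\le(1+\sigma_\rho/4)\,f_\rho(Y^*_\ell)\qquad\text{for all active }\rho .
\end{equation}

\paragraph{Combining the levels.}
Let $\mathcal Z_{-1}$ contain only the empty plan. To obtain $\mathcal Z_\ell$, form all plans $Z'=Z+2^\ell Y$ with $Z\in\mathcal Z_{\ell-1}$ and $Y\in\mathcal Y_\ell$. Discard $Z'$ unless
\[
e(Z')\equiv e^*\pmod{2^{\ell+1}}\qquad\text{and}\qquad f_\rho(Z')\le(1+\sigma_\rho)b_\rho\ \text{ for every soft row }\rho .
\]
The key of $Z'$ consists of $\lfloor e(Z')/2^{\ell+1}\rfloor$ and the codes of $1+f_\rho(Z')/2^\ell$ in the rows active at level $\ell$. Its first part lies in $\mathcal A$ and determines $e(Z')$. Again keep one plan with the largest $N$ for every key.

Let $Z^*_\ell=\sum_{i\le\ell}2^iY^*_i$, and let $a_{\rho,\ell}\le\Lambda$ be the number of levels up to $\ell$ at which $\rho$ is active. We claim that some $Z_\ell\in\mathcal Z_\ell$ has $e(Z_\ell)=e(Z^*_\ell)$, $N(Z_\ell)\ge N(Z^*_\ell)$, and
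\begin{equation}\label{inv}
f_\rho(Z_\ell)\le(1+\sigma_\rho/4)f_\rho(Z^*_\ell)+\sigma_\rho b_\rho/4+3a_{\rho,\ell}\,\tau_\rho b_\rho
\end{equation}
in every row that is not closed at level $\ell$. The right hand side is at most $(1+\sigma_\rho)b_\rho$.

The claim is trivial for the empty plan. For the induction step let $Z'=Z_{\ell-1}+2^\ell Y_\ell$, which satisfies the congruence. In a dormant row, every plan formed so far has $f_\rho\le2^{\ell+1}P_0\le\sigma_\rho b_\rho/4$, so \eqref{inv} is automatic. In a closed row, $f_\rho(Z')=f_\rho(Z_{\ell-1})\le(1+\sigma_\rho)b_\rho$. In an active row, \eqref{level} shows that $Z'$ satisfies \eqref{inv} with $a_{\rho,\ell}-1$ in place of $a_{\rho,\ell}$. So $Z'$ is not discarded. Let $Z_\ell$ be the plan kept for its key. In an active row,
\[
f_\rho(Z_\ell)\le f_\rho(Z')+\tau_\rho\,(2^\ell+f_\rho(Z'))\le f_\rho(Z')+3\tau_\rho b_\rho ,
\]
which proves the claim. Thus the last set $\mathcal Z_\ell$ contains an admissible plan, and we find one by inspection.

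\paragraph{The number of keys.}
Write $\Phi$ for a bound of the form $2^{O((\log L)^2/\eps)}$. The number of non-negative integer vectors with $D$ entries and sum at most $M$ is
\begin{equation}\label{binom}
\binom{M+D}{D}\le\bigl(3(1+M/D)\bigr)^D .
\end{equation}
This is at most $\Phi$ whenever $D=O((\log L)/\eps)$ and $M\le L^{O(1)}/\eps$.

We first bound $|\mathcal A|$. The last observation covers the entries of the large classes. If $T\ge1/\eps$, there is one medium class. Otherwise use \eqref{binom} with $D=\lceil2/(\eps T)\rceil$ and $M/D\le L^{O(1)}T^2$. The logarithm of the number of choices for the medium entries is then $O((\log L+\log(2T))/(\eps T))=O((\log L)/\eps)$. There are $O(L/(\eps\kappa^2))$ other entries, all moderate. So $|\mathcal A|\le\Phi$.

Only moderate numbers are encoded, so a code in row $\rho$ is $O(L^2/\sigma_\rho)$. Within a medium class, the codes of the active rows (S1) are non-decreasing in $\theta$. Record the first code and the successive differences. Over all medium classes this gives $O((\log L)/\eps)$ non-negative integers with sum at most $(2/w)\cdot O(L^2w/(\lambda\eps))=L^{O(1)}/\eps$. So there are at most $\Phi$ choices. The same argument applies to the at most $1/\eps+1$ rows (S3), whose codes are non-increasing in $\theta$ and are $O(L^2/\eps)$.

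For (S2) we count the active rows. By \eqref{GU}, the values $U_K(\theta)$ at the active test points of a class $K$ are positive and within a moderate factor of each other. So $\ind U_K$ takes $O(\kappa L)$ values there. It takes different values at different marked points, so $O(\kappa L)$ marked points of $K$ are active. All classes together have $O(L/(\eps\kappa))$ unmarked test points. The number of active rows (S2) is therefore
\[
O\Bigl(\frac{L}{\eps\kappa^2}\cdot\kappa L+\frac{L}{\eps\kappa}\Bigr)=O\Bigl(\frac1{\eps L}\Bigr).
\]
Their codes are moderate, which gives $2^{O(1/\eps)}$ choices.

With the bound of Lemma \ref{graph} on the number of nodes, every table has at most $B^2\Phi$ entries. The running time is polynomial in this number and in $n$.
\end{proof}

\section{Rounding a plan into a feasible schedule}\label{sec:sched}
The next lemma is a one-sided form of the local search of \cite{BRVW}. We include a proof, since our hypothesis is stated differently. For a class $K$, let $F_K(y)$ be the total size of its $y$ smallest jobs.

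\begin{lemma}\label{swap}
Consider classes of jobs such that two sizes in a class differ by at most $\delta$. Let each group $\gamma$ of a finite family have a target $t_\gamma$ and non-negative integers $y_{\gamma K}$, where $\sum_\gamma y_{\gamma K}=|K|$ for every class $K$. Suppose that every set $S$ of groups satisfies
\[
\sum_KF_K\Bigl(\sum_{\gamma\in S}y_{\gamma K}\Bigr)\le\sum_{\gamma\in S}t_\gamma .
\]
Then in polynomial time we can assign the jobs so that each group $\gamma$ gets $y_{\gamma K}$ jobs of each class $K$ and has load at most $t_\gamma+\delta$.
\end{lemma}
\begin{proof}
Rank the jobs $1,2,\dots$ in non-decreasing order of size, and start from any assignment with the right numbers of jobs. Draw an arc from $\gamma$ to $\gamma'$ if $\gamma$ holds a job of higher rank than some job of the same class in $\gamma'$. Call $\gamma$ \emph{overloaded} if its load exceeds $t_\gamma+\delta$. The \emph{label} of a group is its distance from the set of overloaded groups, or the number $\Gamma$ of groups if it is unreachable.

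Suppose that some group is overloaded. The reachable groups hold the lowest ranked jobs of every class. So by the hypothesis some reachable group $\gamma'$ has load at most $t_{\gamma'}$. Let $\gamma$ precede it on a shortest path, and exchange the jobs $j\in\gamma$ and $j'\in\gamma'$ that define the arc. No group becomes overloaded.

We check that along every new arc the old labels increase by at most $1$. A group with a job that ranks above $j$ in its class had an arc to $\gamma'$, or is $\gamma'$. A group with a job that ranks below $j'$ in its class had an arc from $\gamma$, or is $\gamma$. So its label is at least that of $\gamma$ in the first case, and at most that of $\gamma'$ in the second. This covers the arcs that enter $\gamma'$ through $j$ or leave $\gamma$ through $j'$. The other arcs through these jobs are covered because $j$ moved to a larger label and $j'$ to a smaller one.

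Hence no label decreases. The sum, over all jobs, of the rank times the label of the holder therefore grows by at least $1$ in each exchange. It is at most $\Gamma$ times the square of the number of jobs.
\end{proof}

\begin{theorem}\label{sound}
Given an admissible plan, a feasible schedule of makespan at most $(1+O(\eps))T$ can be computed in time polynomial in $n$ and $1/\eps$.
\end{theorem}
\begin{proof}
We turn every position into a slot with a \emph{nominal size}, and then assign one job to every slot.

\paragraph{Assigning configurations to machines.}
By (E1) we can give one tour to each machine. Replace every box $(g,v)$ by $g$ \emph{tiny slots} of nominal size $(v+\eta)/g$. The other slots keep their sizes. List the slots of a machine cell by cell, row by row. Two slots that are $B$ apart lie in cells that are $Q$ apart. So the sequence of nominal sizes has $\len_B$ at most $(1+2\eps)T+6qT\eta\le(1+3\eps)T$.

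If a machine has fewer than $B$ slots, append tiny slots of nominal size $0$ until it has $B$. This does not change $\len_B$. Add dummy jobs of size $0$ to the tiny class until it has as many jobs as slots. Since $N\ge n_0$, this is possible, and there are at least as many dummy jobs as appended slots.

Suppose that $\theta^*<\eps^2$, so $B>16T/\eps^2$. A machine has at most $2T/\eps^2$ non-tiny slots, so it has $n'\ge B/2$ tiny ones. Raise each of their nominal sizes by $10\eps T/n'$. At least half of them had size at most $4T/n'\le8T/B$, and these are still at most $\theta^*$. We refer to this step as the \emph{raise}.

In all cases, the final sequence $\nu$ of each machine has $\len_B(\nu)\le(1+13\eps)T\le2T$, and tiny slots have nominal size at most $2\eps^2$.

\paragraph{Assigning large and medium jobs.}
By (E2), the large jobs fit the large slots exactly.

Let $\sigma=\lambda\eps/w$. Consider two laminar families of sets of medium slots. The first consists of the sets counted in (S1), and the second has one set for each machine. The incidence matrix of the union of two laminar families is totally unimodular \cite[Chapter 41]{Sch}. Rounding the constant vector $\sigma$, we thus find in polynomial time a set of \emph{exceptional} slots that meets every set $R$ of the families in $\lfloor\sigma|R|\rfloor$ or $\lceil\sigma|R|\rceil$ slots.

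If $R$ is counted in a row (S1) with right hand side $b$, then $|R|\le(1+\sigma)b$, so at most $\lceil(1-\sigma)|R|\rceil\le b$ of its slots are not exceptional. Hence, in every class, matching the non-exceptional slots with the smallest jobs in sorted order gives each of them a job of at most its size. The other jobs go to the exceptional slots of their class. A machine has at most $2T/\lambda$ medium slots, and so at most $\lceil2\eps T/w\rceil$ exceptional ones. Their jobs exceed the nominal sizes by at most $2\eps T+w\le3\eps T$ in total.

\paragraph{Comparing slots and jobs of a flexible class.}
Fix a flexible class $K$ and omit the subscript $K$. From now on $G$ and $F$ include the dummy jobs. Let $H(\theta)=\sum(\theta-\nu_i)^+$, summed over the slots of $K$. We claim that
\begin{equation}\label{HG}
H(\theta)\le G(\theta)+4\eps U(\theta)\qquad\text{for every positive job size $\theta$ of $K$.}
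\end{equation}

First let $\theta$ be in the range of $K$. The appended slots add to $H$ at most what the dummy jobs add to $G$, and the raise only lowers $H$. So in this case we may ignore all three. Since $(\theta g-v-\eta)^+\le\eta\lfloor(\theta g-v)^+/\eta\rfloor$, the rows (S2) give $H\le(1+\eps^6)G$ at the test points. There \eqref{HG} follows from \eqref{GU}.

If $\theta$ lies strictly between consecutive test points $\alpha$ and $\beta$, let $c$ be the value at $\theta$ of the chord of $G$ over $[\alpha,\beta]$. As $H$ is convex, $H(\theta)\le c+\eps^6G(\beta)\le c+\eps U(\beta)$. Only jobs with $\alpha<p_j<\beta$ contribute to $c-G(\theta)$, and each contributes at most $\beta-\alpha\le2\eps\kappa p_j$. By \eqref{consec},
\[
c-G(\theta)\le2\eps\kappa\,(U(\beta)-\bar U(\alpha))\le2\eps\,\bar U(\alpha),\qquad U(\beta)\le2\,\bar U(\alpha).
\]
Since $\bar U(\alpha)\le U(\theta)$, we get \eqref{HG}.

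It remains to consider the tiny class and $\theta^*<\theta\le\eps^2$. The last upper test point $\alpha\le\theta$ has $E(\alpha)\le E(\theta)+\eps mT$. Using (S3), the bound $E(\alpha)\le mT$, and the bound $6qTm$ on the number of boxes, we get
\[
\sum(v-\theta g)^+\le(1+\eps)(E(\alpha)+\eps mT)+\eps mT\le E(\theta)+5\eps mT .
\]
By (E3), $\sum\min\{v,\theta g\}\ge V-E(\theta)-5\eps mT=\sum_j\min\{p_j,\theta\}-5\eps mT$. The raise increases $\sum\min\{\nu_i,\theta\}$ by at least $5\eps T$ on every machine. Hence $\sum\min\{\nu_i,\theta\}\ge\sum_j\min\{p_j,\theta\}$. There are as many slots as jobs, so this says that $H(\theta)\le G(\theta)$. The claim is proved.

Now take any set $R$ of $y\ge1$ slots of $K$, and let $\theta$ be the size of the $y$th smallest job. Then $F(y)=\theta y-G(\theta)$ and $F(y)\ge U(\theta)$. If $\theta>0$, then \eqref{HG} gives
\begin{equation}\label{any}
\nu(R)\ge\theta y-H(\theta)\ge(1-4\eps)F(y).
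\end{equation}
If $\theta=0$, then $F(y)=0$ and $\nu(R)\ge(1-4\eps)F(y)$ is trivial.

\paragraph{Assigning long, small and tiny jobs.}
On each machine, the long slots form one group. The small slots are cut, in their order, into groups of nominal size in $[\kappa^{-2},2\kappa^{-2}]$. The tiny slots are cut in the same way into groups of nominal size in $[\eps,2\eps]$. In both cases the last group may be smaller.

Give every group $\gamma$ the target $\nu(\gamma)/(1-4\eps)$, and let $y_{\gamma K}$ be its number of slots of class $K$. By \eqref{any}, Lemma \ref{swap} applies separately to the long, the small and the tiny jobs, with $\delta=\eps T$, $\delta=2\eps/\kappa^2$ and $\delta=\eps^2$, respectively. Within a group, put each job in any slot of its class. A machine has at most one long group, $2T\kappa^2+1$ small groups, and $2T/\eps+1$ tiny groups. So the terms $\delta$ of its groups sum to $O(\eps T)$.

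\paragraph{Bounding the makespan.}
Let $p$ be the sequence of job sizes on a machine, and let $X$ be the set given by Lemma \ref{len} for $p$. Then $j_B(X)\le\len_B(\nu)\le2T$. The set $X$ contains the whole long group, since long jobs have size at least $1$. It is a union of at most $2T+1$ intervals, so only $O(T)$ small or tiny groups lie partly inside and partly outside $X$.

On any part of a small group, the jobs exceed the nominal sizes by at most $2\eps\kappa^2\cdot2\kappa^{-2}=4\eps$ in total. A tiny group has load at most $3\eps$. So the groups that lie partly in $X$ cause an excess of $O(\eps T)$. Combining this with the bounds for the groups inside $X$ and for the large and medium slots, we obtain
\[
\len_B(p)=p(X)+j_B(X)\le\frac{\nu(X)+j_B(X)}{1-4\eps}+O(\eps T)\le(1+O(\eps))T .
\]
Start all jobs as early as possible, delete the dummy jobs, and restore the original sizes.
\end{proof}

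Theorems \ref{complete}, \ref{solve} and \ref{sound} give a test for $1/2\le T\le\eps^{-3}$. By Lemma \ref{range}, we get a scheme with running time $2^{O((\log L)^2/\eps)}|I|^{O(1)}$. Rescaling $\eps$ by a constant and using $xy\le x^2+y^2$ yields our main result.

\begin{corollary}\label{main}
For every $0<\eps\le1/4$, a $(1+\eps)$-approximate schedule for \sts\ can be computed deterministically in time
\[
2^{O((1/\eps)(\log\log(1/\eps))^2)}+|I|^{O(1)} .
\]
In particular, this bound holds for $P||C_{\max}$ and for makespan minimization on identical machines with at most $B$ jobs per machine.
\end{corollary}

We do not reach a dependence of $2^{O(1/\eps)}$, and leave it open. The remaining loss comes from the large and medium sizes and from the rows (S3). Together they give $O((\log L)/\eps)$ entries of a key, with $O(\log L)$ bits per entry on average.

\section{Strong NP-hardness on one machine}\label{sec:hard}

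\begin{theorem}
Problem \sts\ with $m=1$ is strongly NP-hard, and it has no FPTAS unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
In 3-Partition we are given integers $a_1,\dots,a_{3k}\in(A/4,A/2)$ with sum $kA$, where $k\ge2$. The question is whether they can be split into $k$ triples of sum $A$. This is NP-complete even if $A$ is polynomially bounded \cite{GJ}. Put $B=3k+1$ and $n=kB+1$. Create jobs of sizes $a_j/A$, and let the other $n-3k$ jobs have size zero.

Suppose that the triples exist. Put triple $t$ in three consecutive positions starting at $B-2+(t-1)(B-3)$. The first triple starts at $B-2$, and the last at $n-B+1$. Any $B-1$ consecutive positions among $2,\dots,n-1$ contain a whole triple, and so have total size at least $1$. Thus no idle time is needed, and the makespan is $k$.

Conversely, take any order of the jobs. Let $W_0$ be the total size in positions $1,B+1,\dots,kB+1$, and let $W_1,\dots,W_k$ be the total sizes in the gaps between these positions. By Lemma \ref{len}, the makespan is at least $W_0+\sum_{t=1}^k\max\{1,W_t\}$. All $W_t$ are multiples of $1/A$, and they sum to $k$. So this bound is at least $k+1/A$ unless $W_0=0$ and $W_1=\dots=W_k=1$, in which case the triples exist.

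An FPTAS with $\eps=1/(2kA)$ would distinguish the two cases. Jobs of size zero are not essential: raising them to $1/(3An)$ changes the optimum by at most $1/(3A)$.
\end{proof}

Our argument does not decide whether the single machine problem is strongly NP-hard for constant $B$.

\end{document}
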